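# A tight approximation algorithm for coupled tasks with exact delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximation threshold of coupled-task scheduling on a single machine. Each job consists of two tasks separated by a prescribed exact delay, and the objective is to minimize the makespan. In 2006, Ageev and Kononov gave a $3.5$-approximation algorithm and showed that no ratio below $2$ is possible unless P = NP.

We close this gap with a deterministic polynomial-time $(2+\varepsilon)$-approximation algorithm for every fixed $\varepsilon>0$. The guarantee holds against a simple bound: the maximum of the total processing time, the longest job, and the optimal makespan of a constant number of largest jobs.

As a corollary, we obtain a $(2e+\varepsilon)$-approximation algorithm for the total weighted completion time. Fischer and Györgyi asked whether a constant ratio is possible for this objective with unit weights.

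## 1 Introduction

A pulsed radar emits a signal and must listen for its echo after a time fixed by the distance to the target. In between, it is free to serve other targets. Shapiro [15] modelled this situation by *coupled tasks*, and the same constraint arises in chemical manufacturing and in the booking of medical treatments (see the survey [11]). Since a delay can be neither shortened nor extended, every job is a rigid pair of intervals, and a short schedule has to interleave these pairs.

**Problem definition.**

**Problem 1.1.** Coupled-task scheduling, $1|(a_j,l_j,b_j)|C_{\max}$

**Input:** A set $J$ of $n$ jobs, each with integer task lengths $a_j,b_j\ge1$ and an integer delay $l_j\ge0$.

**Output:** Start times $s_j\geq 0$ such that the $2n$ tasks $[s_j,s_j+a_j)$ and $[s_j+a_j+l_j,\ s_j+a_j+l_j+b_j)$ are pairwise disjoint.

**Objective:** Minimize $\max_j C_j$, where $C_j=s_j+a_j+l_j+b_j$.

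We allow real start times, since rounding all of them down preserves feasibility.

**Related work.** The problem is strongly NP-hard even in very restricted cases [12], including that of unit tasks [16]. Ageev and Kononov [3] gave the first constant-factor algorithms. Their ratio is $3.5$ in general, $3$ when all jobs have $a_j\le b_j$, and $2.5$ when all jobs have $a_j=b_j$. They also proved that a $(2-\varepsilon)$-approximation implies P = NP, even in this last case. Other algorithms handle unit tasks [1,4] or equal delays [2]. To our knowledge, the general ratio has not been improved since [3].

Chen and Zhang [7] studied the complexity of minimizing $\sum_j C_j$. Fischer and Györgyi [9] gave constant ratios for many special cases of that problem and left the general case open.

| Problem | Hardness | Previous ratio | This paper |
|---|---|---|---|
| $C_{\max}$ | $2-\varepsilon$ [3] | $3.5$ [3] | $\mathbf{2+\varepsilon}$ |
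| $C_{\max}$, $a_j\le b_j$ | $2-\varepsilon$ [3] | $3$ [3] | $\mathbf{2+\varepsilon}$ |
| $C_{\max}$, $a_j=b_j$ | $2-\varepsilon$ [3] | $2.5$ [3] | $\mathbf{2+\varepsilon}$ |
| $\sum C_j$, $\sum w_jC_j$ | NP-hard [7] | special cases of $\sum C_j$ [9] | $\mathbf{2e+\varepsilon}$ |

*Table 1. Approximability of coupled-task scheduling on a single machine.*

**Our results.** In Section 2, we give a $(2+\varepsilon)$-approximation algorithm for Problem 1.1 (Theorem 2.1). By the hardness result of [3], the constant $2$ is optimal for each of the three makespan problems in Table 1, unless P = NP. The algorithm relies on two packing theorems, proved in Sections 3 and 4. Its dependence on $\varepsilon$ is very large, and we do not attempt to optimize it. In Section 5, we derive the result for weighted completion time (Theorem 5.1).

**Preliminaries.** The *size* of job $j$ is $p_j=a_j+b_j$, its *offset* is $d_j=a_j+l_j$, and its *span* is $d_j+b_j$. For a set $X$ of jobs, we write $a(X)$, $b(X)$ and $p(X)$ for the corresponding sums, and call $p(X)$ its *load*. Its optimal makespan is $\mathrm{OPT}(X)$. Let $T_0$ be the maximum of $p(J)$ and the largest span, so that $T_0\le \mathrm{OPT}(J)$. Reversing time exchanges $a_j$ with $b_j$ and preserves $l_j$.

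An optimal schedule for a constant number of jobs can be found in polynomial time. We try all orders of their tasks and solve a system of difference constraints for each.

The next lemma is a variant of the block construction of [3].

**Lemma 1.2.** *Any set $X$ can be scheduled, in polynomial time, in an interval of length $2p(X)+2\max_{j\in X}l_j$. In particular, $\mathrm{OPT}(J)\le4T_0$.*

*Proof.* Suppose first that all jobs have $a_j\le b_j$. We take them by non-increasing offset and form consecutive runs. If $Y$ is the current run and $l_j\ge b(Y)$, we put the second task of $j$ immediately after the last second task of $Y$. Otherwise $j$ starts a new run when $Y$ ends.

Within a run, every first task ends before any second task starts. If $j'$ follows $j$, then $s_{j'}-s_j\ge b_j\ge a_j$. So the schedule is feasible.

A run $Y$ with first job $f$ has length $a_f+l_f+b(Y)$. Except in the first run, $l_f$ is less than the total length of the second tasks of the preceding run. The total length is therefore at most $2p(X)+\max_j l_j$. In general, we schedule the jobs with $a_j>b_j$ separately, by time reversal. ∎

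## 2 Minimizing the makespan

In this section we describe the algorithm and prove the following theorem, assuming the two packing theorems.

**Theorem 2.1.** *Let $1/\varepsilon\ge100$ be an integer. There are a constant $k=k(\varepsilon)$ and a deterministic polynomial-time algorithm that returns a schedule of makespan at most $(2+25\varepsilon)\Lambda(J)$. Here*
$$\Lambda(J)=\max\{T_0,\mathrm{OPT}(H)\}\le \mathrm{OPT}(J),$$
*where $H$ is any set of $\min\{k,n\}$ largest jobs.*

### 2.1 Overview

We cut a horizon of length about $2\Lambda(J)$ into a constant number of *ticks*. The few big jobs are scheduled optimally in the right half. Every other job could then be placed, on its own, at a set of start times whose measure is at least the total remaining load.

To let all jobs use this room simultaneously, we colour the ticks at random. Each family of jobs receives a colour whose probability is roughly proportional to its load. There are two kinds of families.

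- If many jobs have nearly the same delay $q$, ticks at distance $q$ usually receive the same colour. We pack these jobs into pairs and triples of intervals at distance $q$. The triples recover the room that pairs alone would lose for reasons of parity.
- For most of the remaining jobs, the two tasks see independent colours. We round these tasks to intervals of shifted dyadic grids and pack them by a semi-random process.

A small load is left over, and we schedule it in a zone reserved in advance.

### 2.2 Scheduling algorithm

**Constants.** Let $\eta=\varepsilon^2/120$ and $m=\eta^{-5}$. We fix integers $1=K_0<K_1<\dots<K_{1/\eta}$, each sufficiently large in terms of $\varepsilon$ and its predecessor. Next, let $\delta_0=1$. For $0\le i<2/\eta$, let $N_i$ be a multiple of $\varepsilon^{-2}$ that is sufficiently large in terms of $\varepsilon$, $K_{1/\eta}$ and $\delta_i$, and let $\delta_{i+1}=N_i^{-2}$. Finally, let $k=1/\delta_{2/\eta}$. All these constants depend only on $\varepsilon$.

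**Separating sizes.** We use a standard gap argument, as in [14]. Call a job *borderline for $i$* if $p_j$ or $l_j$ lies in $(\delta_{i+1}T_0,\delta_iT_0]$. A job is borderline for at most two indices. Hence, for some $i<2/\eta$, the borderline jobs have load at most $\eta T_0$. Fix this $i$, and write $\delta=\delta_i$ and $N=N_i$.

A job is *big* if $p_j>\delta T_0$. There are fewer than $1/\delta\le k$ big jobs. Let $T$ be the maximum of $T_0$ and their optimal makespan. Then $T\le\Lambda(J)$ and $T\le 4T_0$. We rescale time so that
$$T=(1-10\varepsilon)N,$$
which gives $N/5\le T_0\le N$.

Among the jobs that are not big, we *set aside* the borderline ones and those with $p_j\le\eta N/n$. Their load is at most $2\eta N$. Every remaining job that is not big has $p_j\le1/N$. It is either *short*, with $l_j\le1/N$, or *long*, with $l_j>\delta N/5$.

**Dividing time.** The schedule will lie in $[0,2N)$. A *tick* is an interval $[t,t+1)$ with $t$ an integer, and we identify it with $t$. We schedule the big jobs optimally inside $[N,2N)$, and we reserve the zone
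$$Z=[0,2\varepsilon N)\ \cup\bigcup_{i=2}^{1/\varepsilon-1}[i\varepsilon N,\ i\varepsilon N+\varepsilon^2N)\ \subseteq\ [0,N).$$
It is a union of at most $3\varepsilon N$ ticks. A tick of $[0,2N)$ is *free* if it meets neither $Z$ nor a big task.

Let $W$ be the load of the big jobs. At most $W+4/\delta$ ticks meet their tasks. Put
$$c=N-W-7\varepsilon N.$$
The load of all other jobs is at most $T-W=c-3\varepsilon N$. Therefore
$$3\varepsilon N\le c\le N,\qquad p(\text{jobs that are not big})\le(1-3\varepsilon)c. \tag{1}$$

**Separating delays.** We divide the long jobs into *classes* according to $q=\lfloor l_j\rfloor$ and to whether $a_j\le b_j$. We rank the classes by non-increasing load. For some $h<1/\eta$, the classes with rank in $(K_h,K_{h+1}]$ have total load at most $\eta N$, and we set them aside.

Write $K=K_h$ and $K'=K_{h+1}$. The classes of rank at most $K$ are *heavy*. Those of rank above $K'$ are *light*, and each of them has load at most $N/K'$.

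**Colouring the ticks.** Each heavy class $X$, and also the set $X$ of short jobs, gets its own colour, of probability $(1+2\varepsilon)p(X)/c$. Section 4 defines at most $9/\eta^2$ further colours for the light jobs, of total probability at most $(1+2\varepsilon)p(\text{light})/c+\varepsilon$. By (1), these probabilities sum to at most $(1+2\varepsilon)(1-3\varepsilon)+\varepsilon\le1$. An unused colour takes the rest. Let $\pi_\chi$ be the probability of colour $\chi$.

Let $G$ consist of $0$ and the integers $\pm(s+iq)$, where $0\le s<m$, $i\in\{0,1,2\}$, and $q$ is the parameter of a heavy class. Write $rG$ for the $r$-fold sumset of $G$. We have $|G|\le6mK+1$ and $|rG|\le(r+1)^{|G|}$. Since this growth is polynomial, some $r$ bounded in terms of $\varepsilon$ and $K$ satisfies
$$|(r+2)G|\le(1+\eta)|rG|.$$
Let $F=(r+1)G$ and $\Gamma=F-F$. Then $|\Gamma|$ is also bounded in terms of $\varepsilon$ and $K$. Two ticks are *related* if their difference lies in $\Gamma$. In particular, every tick is related to itself.

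Give each integer an independent uniform priority in $[0,1]$ and an independent label with distribution $\pi$. The colour of tick $t$ is the label of the element of $t+F$ with the highest priority. This is the min-wise sampling rule of Broder [5].

**Algorithm 2.2.**

1. Classify the jobs, schedule the big ones, and colour the ticks as above.
2. Pack each heavy class, and the short jobs, into free ticks of its colour (Section 3).
3. Pack the light jobs into free ticks of their colours (Section 4).
4. Let $Q$ be the set of all jobs not yet scheduled. If $p(Q)\le\varepsilon^2N/10$, schedule $Q$ inside $Z$ (Lemma 2.4) and return the schedule.

### 2.3 Analysis

**Lemma 2.3.**

*(a) Each tick has colour $\chi$ with probability $\pi_\chi$.*

*(b) The colourings of several sets of ticks are mutually independent if no two ticks from different sets are related.*

*(c) For each $t$, all ticks of $t+G$ have colour $\chi$ with probability at least $(1-\eta)\pi_\chi$.*

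*Proof.* Part (a) is immediate. For (b), the colouring of a set $S$ depends only on the variables in $S+F$, and these sets are disjoint.

For (c), the symmetry of $G$ gives $t+rG\subseteq t+g+F\subseteq t+(r+2)G$ for all $g\in G$. With probability at least $1/(1+\eta)$, the highest priority in $t+(r+2)G$ is attained in $t+rG$. All ticks of $t+G$ then copy the same label. ∎

**Lemma 2.4.** *Any set $Q$ of jobs with $p(Q)\le\varepsilon^2N/10$ can be scheduled inside $Z$ in polynomial time.*

*Proof.* We insert the jobs by non-increasing size. For job $j$, let $i=\lceil d_j/(\varepsilon N)\rceil$. Since $d_j\le T$, we have $1\le i\le1/\varepsilon-1$. Suppose the second task of $j$ starts at a time $y\in[i\varepsilon N,\ i\varepsilon N+\varepsilon^2N/2]$. Then this task lies in $Z$, and the first task lies in $[0,2\varepsilon N)$.

An earlier job $j'$ forbids four open intervals of values of $y$, one for each pair of tasks. Their total length is $2(p_j+p_{j'})\le4p_{j'}$. As $4p(Q)<\varepsilon^2N/2$, some value remains. ∎

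*Proof of Theorem 2.1.* The big jobs, the set $Q$ and the jobs of the different colours use disjoint sets of ticks. Any returned schedule is thus feasible, and its makespan is at most
$$2N=\frac{2T}{1-10\varepsilon}\le(2+25\varepsilon)\Lambda(J).$$

We set aside a load of at most $3\eta N$. In expectation, Step 2 leaves at most $\eta N$ (Theorem 3.1) and Step 3 leaves at most $2\eta N$ (Theorem 4.1). Hence $\mathbb E\,p(Q)\le6\eta N=\varepsilon^2N/20$, and some outcome passes the test of Step 4.

The $2N$ ticks have a constant number of colourings. By Theorem 4.1, the remaining random choices come from a sample space of polynomial size. We try all outcomes. ∎

## 3 Heavy classes and short jobs

In this section we analyze Step 2 of the algorithm.

**Theorem 3.1.** *Given the colouring, we can schedule jobs of each heavy class, and short jobs, inside free ticks of their own colour in polynomial time. The expected load left unscheduled is at most $\eta N$.*

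### 3.1 Pairs and triples

Fix a heavy class with parameter $q$. Since $N$ is large, $m\le\delta N/6\le q\le N$. A *slot* is a union of $m$ consecutive ticks. A *pair* consists of two slots $I$ and $I+q$. A *triple* consists of three slots $I$, $I+q$ and $I+2q$.

**Lemma 3.2.** *A subset of the class fits in a pair if its load is at most $(1-\varepsilon)m$. It fits in a triple if its load is at most $2(1-\varepsilon)m$.*

*Proof.* By time reversal, assume that $a_j\le b_j$ throughout the class. Note that $q\le l_j<q+1$ and $q\le d_j<q+2$. We measure times in each slot from its left end. A set of jobs has *width* $z$ if it can be scheduled using one common range of length $z$ in each slot. Disjoint sets can be placed side by side, so widths add.

*One sequence.* Take a set $X$ by non-decreasing offset, and start each job $j'$ exactly $p_j$ after the start of its predecessor $j$. The first tasks are disjoint, and so are the second tasks. This uses two slots and has width $p(X)+1$, which proves the claim for pairs.

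*Two interleaved sequences.* Let $X$ and $Y$ be disjoint sets satisfying one of the following conditions:

- (i) all values $b_j$ in $X\cup Y$ are within a factor $1+\eta$ of each other;
- (ii) $b_y\le\eta b_x$ for all $x\in X$ and $y\in Y$.

We show that, in a triple, $X\cup Y$ has width at most
$$a(X)+2\eta b(X)+\max\{b(X),b(Y)\}+3. \tag{2}$$

In the middle slot, lay out the first tasks of $X$ by non-decreasing offset, leaving a gap of length $(1+\eta)b_x$ after the task of $x$. Put the second tasks of $Y$ into these gaps by next-fit, in order of non-increasing offset. Append those that remain after the last gap.

If any task is appended, the gap of each $x$ has received a length of at least $(1-\eta)b_x$. Under (i), this is because it received a task. Under (ii), it is because less than $\eta b_x$ of it is empty. Whether or not tasks are appended, the layout therefore has length
$$z\le a(X)+2\eta b(X)+\max\{b(X),b(Y)\}.$$

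The second tasks of $X$ fall in the last slot. By the order of the offsets, the one following that of $x$ starts at least $b_x$ later. The first tasks of $Y$ fall in the first slot, and the one following that of $y$ starts at least $b_y\ge a_y$ later. So no tasks overlap. All of them lie in the range $(-2,z+1)$ of their slots, which proves (2).

*Forming the sequences.* Consider a subset of load at most $2(1-\varepsilon)m$. The *type* of a job consists of its *ratio* $\lceil a_j/(\eta b_j)\rceil\in\{1,\dots,1/\eta\}$ and its *scale* $\lfloor\log_{1+\eta}b_j\rfloor$. Each type of load at least $\eta^4m$ forms a group. For each ratio, the union of the other types forms one more group. There are at most $3\eta^{-4}$ groups.

Sort a group $D$ by non-decreasing $b_j$. Let $X$ be the shortest final segment with $b(X)\ge b(D)/2$, and let $Y=D\setminus X$. A group of the first kind satisfies (i).

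In a group of the second kind, we remove from $Y$ the jobs with $b_j>\eta\min_{x\in X}b_x$, after which (ii) holds. The removed jobs have at most $\log_{1+\eta}(1/\eta)+2\le\eta^{-2}$ scales, so their load is at most $\eta^2m$. Over all groups, we remove a load of at most $\eta m$. We schedule it as one sequence, of width at most $\eta m+1$.

Both $b(X)$ and $b(Y)$ are at most $(b(D)+1)/2$. All jobs of $D$ have the same ratio, so $a(X)\le(a(D)+\eta b(D)+1)/2$. By (2), the group has width at most $(1+3\eta)p(D)/2+5$. The total width is at most
$$(1+3\eta)(1-\varepsilon)m+15\eta^{-4}+\eta m+1\le(1-\varepsilon+20\eta)m\le m. \qquad ∎$$

### 3.2 Finding enough room

The *blocks* of a heavy class are its pairs, of *capacity* $(1-\varepsilon)m$, and its triples, of capacity $2(1-\varepsilon)m$. A block for the short jobs is a single tick, of capacity $(1-\varepsilon)/2$. By Lemmas 3.2 and 1.2, a block can hold any set of the corresponding jobs whose load does not exceed its capacity.

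**Lemma 3.3.** *For each heavy class, and for the short jobs, we can construct disjoint blocks of free ticks with total capacity at least $(1-\varepsilon)c$.*

*Proof.* There are at least $2N-3\varepsilon N-W-4/\delta\ge2c$ free ticks. This settles the case of short jobs.

For a heavy class, give pairs the value $1$ and triples the value $2$. We need a total value of $c/m$. For $0\le s<\lfloor q/m\rfloor$, *column* $s$ consists of the slots
$$[sm+iq,\ sm+iq+m),\qquad i=0,1,2,\dots$$
All these slots are disjoint. Let $\nu_s\ge1$ be the number of slots of column $s$ contained in $[0,N)$. In each period of length $q$, including the last partial one, these slots miss a length of less than $m$. Hence
$$m\sum_s\nu_s\ge N-m(6/\delta+1).$$

If $\nu_s=1$, we take the pair with indices $(0,1)$. Otherwise we take the triple $(0,1,2)$ and the pairs $(3,4),(5,6),\dots,(2\nu_s-3,2\nu_s-2)$. In both cases the blocks lie in $[0,2N)$ and have total value $\nu_s$.

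We delete each block that meets $Z$, losing at most $2$ for each slot that meets $Z$. We then delete each pair that meets a big task. The first two slots of a triple lie in $[0,N)$, so only its last slot can meet a big task. In that case we keep the first two slots as a pair. We thus lose at most $1$ for each slot that meets a big task.

An interval of length $z$ meets at most $z/m+2$ slots. The zone $Z$ consists of at most $1/\varepsilon$ intervals, and there are at most $2/\delta$ big tasks. For large $N$, the remaining value multiplied by $m$ is therefore at least
$$N-m(6/\delta+1)-2(3\varepsilon N+2m/\varepsilon)-(W+4m/\delta)\ge c. \qquad ∎$$

*Proof of Theorem 3.1.* Let $X$ be a heavy class or the set of short jobs. Among its blocks from Lemma 3.3, keep those whose ticks all have the colour of $X$. Let $C$ be their total capacity. A block with first tick $t$ is contained in $t+G$, so Lemma 2.3(c) gives
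$$\mathbb E\,C\ge(1-\eta)\frac{(1+2\varepsilon)p(X)}{c}(1-\varepsilon)c\ge p(X).$$

There are at most $2N$ blocks, each of capacity at most $2m$. Each block is related, through some pair of ticks, to at most $3m|\Gamma|$ blocks. By Lemma 2.3(b), $\operatorname{Var}C\le24m^3|\Gamma|N$.

We fill the kept blocks by next-fit. Since sizes are at most $1/N$, this leaves a load of at most $\max\{0,p(X)-C\}+2$. Its expectation is at most $\sqrt{24m^3|\Gamma|N}+2$. Summed over at most $K+1$ sets $X$, this is at most $\eta N$ for large $N$. ∎

## 4 Light classes

In this section we analyze Step 3. Our process is a multi-scale version of Rödl's nibble [13], and we give its analysis in full.

**Theorem 4.1.** *Given the colouring, we can schedule light jobs inside free ticks of their colours in polynomial time, using a random seed from a set of size $n^{O_\varepsilon(1)}$. The expected load left unscheduled is at most $2\eta N$.*

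Let $\theta=|\Gamma|/K'$. We write $o(1)$ for a quantity whose absolute value is bounded by a function of $\varepsilon$ and $\theta$ alone, tending to $0$ with $\theta$ for fixed $\varepsilon$. Since $|\Gamma|$ is bounded in terms of $\varepsilon$ and $K$, the choice of $K'$ makes $\theta$ as small as we need. As $N\ge K'$, we also have $|\Gamma|/N\le\theta$.

For an integer $z$, the light jobs with $|l_j-z|<2$ belong to at most eight classes, so they have load at most $8N/K'$. We discard them for every $z\in\Gamma$, at a cost of at most $8\theta N$. From now on, "job" means a remaining light job.

### 4.1 Grids and positions

For an odd integer $A\le3/\eta$ and an integer $0\le\alpha<A$, the *grid* $(A,\alpha)$ consists of the intervals
$$[\alpha+Aiu,\ \alpha+A(i+1)u),\qquad i\in\mathbb Z,\quad u\in\{1,\tfrac12,\tfrac14,\dots\}.$$
Two intervals of the same grid are nested or disjoint. Moreover, an interval of length $Au$ that starts at a multiple of $u$ belongs to exactly one grid, because $1/u$ is invertible modulo $A$. This is the familiar "one-third trick" for dyadic intervals, with $A$ in place of $3$.

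For job $j$, let $u_j$ be the power of two in $(\eta p_j/2,\eta p_j]$. Let $A_j$ and $B_j$ be the least odd integers that are at least $a_j/u_j+1$ and $b_j/u_j+1$, respectively. Then
$$A_j,B_j\le3/\eta,\qquad (A_j+B_j)u_j\le(1+6\eta)p_j.$$
If $j$ starts at a multiple $t$ of $u_j$, its tasks lie in the two *boxes*
$$t+[0,A_ju_j)\qquad\text{and}\qquad t+\lfloor d_j/u_j\rfloor u_j+[0,B_ju_j).$$
Each box belongs to a unique grid.

The grids are the colours announced in Section 2. There are at most $9/\eta^2$ of them. Put $\kappa=\varepsilon\eta^2/9$, and give the grid $g=(A,\alpha)$ the probability
$$\pi_g=\kappa+\frac1c\Big(\sum_{j:A_j=A}u_j+\sum_{j:B_j=A}u_j\Big).$$
These probabilities sum to at most $\varepsilon+(1+6\eta)p(\text{light})/c$, as required.

A *position* $\sigma$ of $j$ is a start time in $[0,N)\cap u_j\mathbb Z$ for which each box lies within a single free tick. The two ticks differ by an integer $z$ with $|z-l_j|<2$, so they are unrelated.

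**Lemma 4.2.** *Job $j$ has at least $c/u_j$ positions.*

*Proof.* There are $N/u_j$ candidates, and their boxes lie in $[0,2N)$. The first box starts in a tick that is not free for at most $3\varepsilon N/u_j$ candidates. The second box does so for at most $(3\varepsilon N+W+4/\delta)/u_j$ candidates. A box has an integer in its interior for at most $2N(A_j+B_j)\le4/u_j$ candidates. The claim follows for large $N$. ∎

Give the positions of each job equal *weights* $y_\sigma$ summing to $1$, so that $y_\sigma\le u_j/c$. A *site* is a pair $x=(g,t)$ of a grid and a time in $[0,2N)$. Its tick is $\lfloor t\rfloor$. A position *covers* $x$ if one of its boxes belongs to $g$ and contains $t$. The *site of a box* consists of its grid and its left endpoint.

**Lemma 4.3.** *For every site $x=(g,t)$, job $j$ and tick $z$, the following hold.*

*(a) The positions covering $x$ have total weight at most $\pi_g-\kappa$. Those of $j$ contribute at most $p_j/(2N)$.*

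*(b) The positions that cover $x$ and have their other box in $z$ have total weight at most $4/K'$.*

*(c) The positions of $j$ with a box in $z$ have total weight at most $2/c$.*

*Proof.* Let $g=(A,\alpha)$. At most one position of $j$ covers $x$ with its first box, and only if $A_j=A$. The same holds for the second box and $B_j$. This gives (a), since $2u_j/c\le p_j/(2N)$ by (1).

The jobs contributing to (b) have a delay within distance less than $2$ of a fixed integer. Their load is at most $8N/K'$, so (b) follows from (a). For (c), at most $2/u_j$ positions of $j$ have a box in $z$. ∎

### 4.2 The packing process

Let $R=2/(\kappa^2\eta)$. Sort the jobs by non-increasing $u_j$, and cut the list into at most $R$ consecutive *batches* of load at most $2N/R$ each. Let $y_i(x)$ be the total weight of the positions of batch $i$ that cover $x$. By Lemma 4.3(a), $y_i(x)\le1/R$.

In round $i$, each job of batch $i$ chooses at most one position. A site $x=(g,t)$ is *open* if its tick has colour $g$ and no position chosen so far covers it. Define the deterministic numbers
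$$r_1(x)=\pi_g,\qquad r_{i+1}(x)=r_i(x)\exp\big(-y_i(x)/r_i(x)\big).$$
Since $r_{i+1}\ge r_i-y_i$, Lemma 4.3(a) gives $\kappa\le r_i(x)\le1$. Let
$$f_i(x)=\frac{\mathbf 1[x\text{ is open before round }i]}{r_i(x)}\le\frac1\kappa.$$

Consider a box of batch $i$, in grid $g$. Every box of $g$ from an earlier batch is at least as long, so it contains this box or is disjoint from it. Hence $f_i(g,t)$ is constant as $t$ ranges over the box.

For a position $\sigma$ of batch $i$, let $f_i(\sigma)$ be the product of $f_i$ at the sites of its two boxes. For a job $j$ of the batch, let $S_j=\sum_{\sigma\text{ of }j}y_\sigma f_i(\sigma)$.

**Algorithm 4.4.** In each round $i$:

1. Independently, each job $j$ of batch $i$ chooses its position $\sigma$ with probability $y_\sigma f_i(\sigma)/\max\{1,S_j\}$. With the remaining probability, it chooses nothing.
2. Reject $j$ if it chose nothing, or if a preceding job of the batch chose a position covering the site of one of the boxes chosen by $j$.
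3. Schedule the other jobs of the batch at their chosen positions.

Chosen positions close the sites they cover even if their jobs are rejected.

The result is feasible. Indeed, two intersecting chosen boxes lie in the same tick, so both belong to the grid that colours this tick. The box of the earlier job then contains that of the later one. The two jobs cannot be in different batches, since only open sites are chosen. If they are in the same batch, the later one is rejected.

### 4.3 Analysis

**Lemma 4.5.** *For every round $i$ and any $s\le4$ sites $x_1,\dots,x_s$ in pairwise unrelated ticks,*
$$\mathbb E\prod_{h=1}^s f_i(x_h)=1+o(1). \tag{3}$$
*Moreover, $\mathbb E|S_j-1|=o(1)$ for every job $j$.*

*Proof.* For $i=1$, the expectation in (3) is exactly $1$ by Lemma 2.3. We assume (3) for round $i$ and proceed in three steps. The number of rounds and the bound $1/\kappa$ depend only on $\varepsilon$, so all errors remain $o(1)$ throughout the induction.

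*Step 1: the weight available to a job.* Let $j$ be in batch $i$. The two boxes of a position lie in unrelated ticks, so $\mathbb E S_j=1+o(1)$.

Now expand $S_j^2$ as a sum over pairs of positions. By Lemma 4.3(c), the pairs whose four ticks are not pairwise unrelated have total product weight at most $4|\Gamma|/c=o(1)$. For these we use $f_i\le1/\kappa$, and for all other pairs we use (3). Thus $\mathbb E S_j^2=1+o(1)$, and so $\mathbb E|S_j-1|=o(1)$.

*Step 2: the rate at which a site is covered.* Fix a site $x$. In this step, sums range over the positions $\sigma$ of batch $i$ that cover $x$. Let $\bar x_\sigma$ be the site of the other box of $\sigma$, and let $j(\sigma)$ be its job. Define
$$M(x)=\sum_\sigma y_\sigma f_i(\bar x_\sigma),\qquad
\lambda(x)=\frac1{r_i(x)}\sum_\sigma\frac{y_\sigma f_i(\bar x_\sigma)}{\max\{1,S_{j(\sigma)}\}}.$$
Given a history in which $x$ is open, $\lambda(x)$ is the expected number of positions chosen in round $i$ that cover $x$.

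By (3), $\mathbb E M(x)=y_i(x)+o(1)$. For a fixed $\sigma$, Lemma 4.3(b) shows that the positions $\sigma'$ for which $\bar x_{\sigma'}$ and $\bar x_\sigma$ lie in related ticks have weight at most $4\theta$. Applying (3) to the other pairs gives $\mathbb E M(x)^2=y_i(x)^2+o(1)$. Hence $\mathbb E|M(x)-y_i(x)|=o(1)$.

Also,
$$\big|\lambda(x)-M(x)/r_i(x)\big|\le\kappa^{-2}\sum_\sigma y_\sigma|S_{j(\sigma)}-1|.$$
Together with Step 1, this yields
$$\mathbb E\,\big|\lambda(x)-y_i(x)/r_i(x)\big|=o(1). \tag{4}$$

*Step 3: the next round.* Condition on a history in which $x_1,\dots,x_s$ are all open before round $i$. Let $\mu_j$ be the probability that job $j$ chooses a position covering at least one of them.

A position $\sigma$ is chosen with probability at most $\kappa^{-2}y_\sigma$. By Lemma 4.3(a),
$$\max_j\mu_j=o(1),\qquad \sum_j\mu_j\le4\kappa^{-2}/R\le1.$$
A position can cover two of the sites only with different boxes. By Lemma 4.3(b), such positions have total probability at most $24\kappa^{-2}/K'$. Therefore $\sum_j\mu_j=\sum_h\lambda(x_h)+o(1)$, and all the sites stay open with probability
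$$\prod_j(1-\mu_j)=\exp\Big(-\sum_h\lambda(x_h)\Big)+o(1). \tag{5}$$

By the definition of $r_{i+1}$,
$$\mathbb E\prod_h f_{i+1}(x_h)=\mathbb E\Big[\prod_h f_i(x_h)\cdot\exp\Big(\sum_h\Big(\frac{y_i(x_h)}{r_i(x_h)}-\lambda(x_h)\Big)\Big)\Big]+o(1).$$
The product and the exponent on the right are bounded in terms of $\varepsilon$. By (4) and (3), the right-hand side is $1+o(1)$. ∎

*Proof of Theorem 4.1.* A job $j$ chooses nothing with probability $\mathbb E\max\{0,1-S_j\}=o(1)$. Given the history and its choice, the other jobs of its batch cover one of its two sites with probability at most $2\kappa^{-2}/R=\eta$. The expected load lost, including the jobs discarded at the start, is thus at most $(8\theta+\eta+o(1))N\le2\eta N$.

It remains to bound the running time and the sample space. Since $p_j>\eta N/n$, each job has at most $2n/\eta^2$ positions. Let $P$ be a prime of polynomial size that exceeds $K'$ times the total number of positions.

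We replace each choice probability by a nonnegative multiple of $1/P$ that is no larger and differs from it by at most $2/P$. This also accommodates the numerical evaluation of $r_i$. The probabilities change by at most $2/K'=o(1)$ in total, and all upper bounds on them remain valid.

In each round, we generate the choices from a fresh random polynomial of degree less than $K'$ over $\mathbb F_P$, evaluated at one point per job. The choices are then $K'$-wise independent.

Independence within a round was used only twice. The rejection bound needs only pairwise independence. For (5), we use truncated inclusion–exclusion, as in [8]. Both the true probability and $\prod_j(1-\mu_j)$ lie between the Bonferroni sums of orders $K'-1$ and $K'$. These differ by at most $(\sum_j\mu_j)^{K'}/K'!=o(1)$. The analysis is therefore unchanged, and there are at most $P^{K'R}$ seeds. ∎

## 5 Weighted completion time

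In this section each job also has a weight $w_j>0$. We combine Theorem 2.1 with the geometric-interval framework of Hall et al. [10] and Chakrabarti et al. [6].

**Theorem 5.1.** *For every fixed $\varepsilon>0$, there is a deterministic polynomial-time $(2e+\varepsilon)$-approximation algorithm for $1|(a_j,l_j,b_j)|\sum w_jC_j$.*

Let $\varepsilon$ and $k$ be as in Theorem 2.1. It suffices to obtain the ratio $2e+O(\varepsilon)$.

**Lemma 5.2.** *Given $B$, we can find in polynomial time a set $X$ and a schedule of $X$ with makespan at most $(2+O(\varepsilon))B$, such that $w(X)\ge w(X^*)$ for every set $X^*$ with $\mathrm{OPT}(X^*)\le B$.*

*Proof.* Order the jobs by non-increasing size, and enumerate the sets $H$ of at most $k$ jobs with $\mathrm{OPT}(H)\le B$.

If $|H|=k$, consider the jobs of span at most $B$ that come after all of $H$. Round their sizes down to multiples of $\varepsilon B/n$. By dynamic programming, add to $H$ a maximum-weight subset of them with rounded load at most $B-p(H)$.

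Every resulting set $X$ has $\Lambda(X)\le(1+\varepsilon)B$. When $H$ consists of the first $\min\{k,|X^*|\}$ jobs of $X^*$, we get $w(X)\ge w(X^*)$. We apply Theorem 2.1 to the heaviest set found. ∎

*Proof of Theorem 5.1.* For each $\xi\in\{0,\varepsilon,\dots,1-\varepsilon\}$, let $B_i=e^{i+\xi}$ for $i\ge0$. Apply Lemma 5.2 to $B_0,B_1,\dots$, each rounded up to a rational within a factor $1+\varepsilon$, until the bound exceeds the sum of all spans. Concatenate the schedules, keeping only the first occurrence of each job.

Phase $i$ ends by time $\rho B_i$, where $\rho=(2+O(\varepsilon))e/(e-1)$. By then we have completed at least as much weight as an optimal schedule completes by time $B_i$. Let $C_j^*$ be the completion times of that schedule, and let $B(t)$ be the least $B_i\ge t$. Then
$$\sum_jw_jC_j\le\rho\sum_jw_jB(C_j^*).$$

For $t\ge1$, as $\xi$ varies, $\ln(B(t)/t)$ takes the values $\zeta,\zeta+\varepsilon,\dots,\zeta+1-\varepsilon$ for some $\zeta\in[0,\varepsilon)$. The average of $B(t)/t$ is thus at most $e^{\varepsilon}(e-1)$. The best choice of $\xi$ gives the ratio $2e+O(\varepsilon)$. ∎

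## 6 Open problems

Our results leave the following questions.

- Can the ratio $2$ be attained exactly, or by a fast combinatorial algorithm?
- Is $\mathrm{OPT}(J)\le2T_0$ for every instance? When all sizes are small compared with $T_0$, there are no big jobs, and our proof gives this bound up to an additive $o(T_0)$. The constant cannot be lowered: $n$ copies of the job $(1,x-1,x)$ have load $n(x+1)$ and need makespan at least $n(2x-1)$.
- For the two-machine flow shop with exact delays, the threshold is known to lie between $3/2$ and $3$ [3]. What is its value?
- What is the best possible ratio for the total weighted completion time?
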